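\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\teta}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}\ }
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}
\title{A contraction argument\\ for multifrequency induction hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the induction hardening model of H\"omberg, Petzold and Rocca,
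which couples the eddy current equations in the time domain with a heat
equation and a rate law for austenite. We give a short proof of their
well-posedness theorem. With the heat source as the unknown, one inequality of
Volterra type yields global existence, uniqueness and stability. The original
statement needs some corrections, and we show by counterexamples that they
cannot be avoided.
\end{abstract}

\section{Introduction}

Induction hardening heats the surface of a steel part by eddy currents until
austenite forms there. Quenching then turns this layer into hard martensite.
For gears one superposes currents of two frequencies, so it is natural to
describe the electromagnetic field in the time domain. The resulting system is
strongly coupled: the field produces Joule heat, the temperature drives the
phase transition, and the phase fraction changes the conductivity and the
permeability.

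Weak solutions in the time domain were constructed in \cite{H}, and stability
for a one-sided coupling was proved in \cite{HS}. For the frequency domain we
refer to \cite{DKSTY}. Existence, uniqueness and stability for the strongly
coupled system form the main result of H\"omberg, Petzold and Rocca
\cite[Thm.~3.5]{HPR}. They construct a local solution by Schauder's theorem,
continue it by means of seven a priori estimates, and then prove stability
separately. Later, H\"omberg and Lasarzik \cite{HL} obtained weak entropy
solutions for more general material laws. Their weak-strong uniqueness theorem
requires a smooth free energy and does not cover the rate law used here. We
know of no other proof of the theorem of \cite{HPR}.

Our observation is that the stability estimate can also construct the
solution. A heat source $F$ determines a temperature, then a phase fraction,
then a magnetic potential, and finally a new heat source $\cT F$. The range of
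$\cT$ is bounded in $L^{5/3}$, and on bounded subsets of $L^{5/3}$ we have
\[
\|\cT F_1-\cT F_2\|_{L^2(0,t;L^3)}
\le C\big(\delta+\|F_1-F_2\|_{L^1(0,t;L^3)}\big),
\]
where $\delta$ is the distance between the data. Hence $\cT$ is a contraction
on the whole time interval for a weighted norm. This removes Schauder's
theorem, the Aubin--Lions lemma, the passage to the limit in nonlinear terms
and the continuation argument. The construction uses no space derivative of
the phase fraction.

The statement in \cite{HPR} cannot be proved word for word. Its regularity
assertions require compatibility conditions on the data, and its Lipschitz
estimate for the gradient of the phase fraction is false without an additional
term. If the air is an insulator, two norms must also be restricted to the
conductors. Remark~\ref{compare} lists these changes. All other assertions are
proved as stated.

From \cite{HPR} we keep the idea of testing the differentiated eddy current
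equation with $A_t$ and $A_{tt}$, and the use of an $L^6$ bound for $\curl A$.
The weighted norm is Bielecki's \cite{B}. Reducing regularity for Maxwell's
equations to a scalar elliptic problem is a known device, see e.g.\ \cite{AC},
and see \cite{D} for higher integrability across interfaces.

Section~\ref{model} recalls the model. The theorem is stated in
Section~\ref{results} and proved in Section~\ref{proof}. Section~\ref{counter}
contains the counterexamples and is not needed for the proof.

\section{The model}\label{model}

Let $D\subset\RR^3$ be a bounded domain containing the coil $\Omega$ and the
workpiece $\Sigma$. These are domains with disjoint closures contained in $D$,
and all three boundaries are of class $C^{1,1}$. The rest of $D$ is air. We
put $Q=\Sigma\times(0,T)$.

The unknowns are the magnetic vector potential $A$ in $D$, and the temperature
$\teta$ and the austenite fraction $z$ in $\Sigma$. Conductivity and
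permeability are given by
\begin{equation}\label{coeff}
(\sigma,\mu)(x,z)=\begin{cases}
(\sigma_w(z),\mu_w(z))&\text{in }\Sigma,\\
(\sigma_c,\mu_c)&\text{in }\Omega,\\
(\sigma_0,\mu_0)&\text{in the air},
\end{cases}
\end{equation}
and we write $m=1/\mu$. The equations derived in \cite[Sec.~2]{HPR} are
\begin{align}
&\sigma A_t+\curl(m\curl A)=u(t)J_0&&\text{in }D\times(0,T),\label{strongA}\\
&\teta_t-\Delta\teta=\sigma|A_t|^2-f(\teta,z)z_t&&\text{in }Q,\label{eqteta}\\
&z_t=(z_{eq}(\teta)-z)^+/\tau(\teta)&&\text{in }Q,\label{eqz}\\
&\partial_\nu\teta+\teta=g&&\text{on }\partial\Sigma\times(0,T).\label{bc}
\end{align}
Equation \eqref{strongA} is understood in the weak form \eqref{eqA} below,
with $\dive A=0$ in $D$ and $n\times A=0$ on $\partial D$. The latent heat in
\cite{HPR} is $f(\teta,z)=z-z_{eq}(\teta)+\teta z_{eq}'(\teta)$.

In \cite{HPR} the conductivity is defined with $\sigma_0=0$, but it is also
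assumed to be positive on all of $\overline D$. We cover both readings by
allowing $\sigma_0\ge0$ and defining the conducting region as
\[
G=D\quad\text{if }\sigma_0>0,\qquad G=\Omega\cup\Sigma\quad\text{if }\sigma_0=0 .
\]
We also drop the continuity of the coefficients in $x$, which together with
\eqref{coeff} would force them to be constant.

\section{Well-posedness results}\label{results}

\subsection{Notation and preliminaries}

We use the same symbols for spaces of scalar and vector functions. We write
$(\cdot,\cdot)$ for the scalar product of $L^2(D)$, $\|\cdot\|_p$ for the norm
of $L^p(D)$ or $L^p(\Sigma)$, and $\|\cdot\|_G$ for the norm of $L^2(G)$. We
abbreviate $L^r_t(Y)=L^r(0,t;Y)$ and omit the index when $t=T$. Let
\begin{align*}
\XX&=\{v\in L^2(D):\ \curl v\in L^2(D),\ \dive v=0,\ n\times v=0\text{ on }\partial D\},\\
\cW&=W^{1,5/3}(0,T;L^{5/3}(\Sigma))\cap L^{5/3}(0,T;W^{2,5/3}(\Sigma)).
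\end{align*}
As in \cite{HPR}, the Hilbert space $\XX$ carries the norm $\|\curl v\|_2$,
which presupposes that $\partial D$ is connected. We set
\[
\|w\|_{V_t}=\|w\|_{L^\infty_t(L^2(G))}+\|w\|_{L^2_t(\XX)} .
\]
Besides textbook inequalities we use three facts from linear theory.

\smallskip\noindent
(P1) A field $v\in L^2(D)$ with $\curl v,\dive v\in L^2(D)$, whose normal or
tangential trace vanishes, satisfies
$\|v\|_{H^1(D)}\le C(\|v\|_2+\|\curl v\|_2+\|\dive v\|_2)$
\cite[Thms.~2.9, 2.12]{ABDG}. In particular $\XX\subset H^1(D)\subset L^6(D)$.

\smallskip\noindent
(P2) Let $U$ be a $C^1$ domain with $\overline U\subset D$. If $a\ge c>0$ is
uniformly continuous on $U$ and on $D\setminus\overline U$, then
$\dive(a\nabla\,\cdot):W^{1,p}_0(D)\to W^{-1,p}(D)$ is an isomorphism for
$1<p<\infty$ \cite[Thm.~1.1]{ERS}.

\smallskip\noindent
(P3) For $1<p<\infty$, the Laplacian with domain
$\{v\in W^{2,p}(\Sigma):\partial_\nu v+v=0\}$ generates an analytic semigroup
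$P(t)$ on $L^p(\Sigma)$. It is independent of $p$, contracts every $L^q$ norm
and has maximal regularity; see \cite[Sec.~2.4]{G} and \cite{L}. Thus
$(P*F)(t)=\int_0^tP(t-s)F(s)\dd s$ satisfies
\begin{equation}\label{maxreg}
\|P*F\|_{\cW}\le C\|F\|_{L^{5/3}(Q)} .
\end{equation}
For $0<t\le T$, analyticity gives $\|P(t)v\|_{W^{2,p}}\le Ct^{-1}\|v\|_p$. By
the Gagliardo--Nirenberg inequality we get, for $2\le p\le q\le\infty$,
\begin{equation}\label{smooth}
\|P(t)v\|_q\le Ct^{-\frac32(\frac1p-\frac1q)}\|v\|_p,\qquad
\|\nabla P(t)v\|_\infty\le Ct^{-3/4}\|v\|_6 .
\end{equation}

\subsection{Hypotheses}

\begin{hypo}\label{hyp}
We assume the following.
\begin{itemize}
\item[(i)] $\sigma_w,\mu_w\in C^{1,1}([0,1])$ are positive,
$\sigma_c,\mu_c,\mu_0>0$, and $\sigma_0\ge0$.
\item[(ii)] $u\in H^1(0,T)$, and $J_0\in L^2(D)$ vanishes outside $\Omega$.
\item[(iii)] $\tau$ and $z_{eq}$ have finite $C^2(\RR)$ norms,
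$\tau\ge\tau_*>0$ and $0\le z_{eq}\le1$. The function $f$ is bounded and
Lipschitz on $\RR\times[0,1]$.
\item[(iv)] $g\in L^\infty(\partial\Sigma\times(0,T))$, $A_0\in\XX$ and
$\teta_0\in W^{2,5/3}(\Sigma)$.
\end{itemize}
\end{hypo}

These are the assumptions of \cite[Hyp.~3.2, Rem.~3.3]{HPR}, except that we do
not need $A_0\in H^3(D)$ or $\curl J_0\in L^2(D)$.

Let $\teta^*\in L^2(H^1(\Sigma))$ be the variational solution of
$\teta^*_t=\Delta\teta^*$ with boundary condition \eqref{bc} and initial value
$\teta_0$. By the maximum principle,
$|\teta^*|\le\max\{\|\teta_0\|_\infty,\|g\|_\infty\}$. The compatibility
conditions are:
\begin{itemize}
\item[(C1)] there is $E_0\in\XX$ such that, for all $v\in\XX$,
\[
(\sigma(\cdot,0)E_0,v)+(m(\cdot,0)\curl A_0,\curl v)=u(0)(J_0,v);
\]
\item[(C2)] $\teta^*\in\cW$;
\item[(C3)] $\nabla\teta^*\in L^\infty(Q)$.
\end{itemize}
They involve only the data, and we count the three corresponding norms among
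the data. For example, (C1) holds if $A_0=0$ and $u(0)=0$. Conditions (C2) and
(C3) hold if $\teta_0\in W^{2,6}(\Sigma)$ and
$g=\partial_\nu\teta_0+\teta_0$, since then $\teta^*=\teta_0+P*\Delta\teta_0$.

\subsection{Weak formulation and main theorem}

\begin{problem}\label{problem}
Find $(A,\teta,z)$ with initial value $(A_0,\teta_0,0)$ and
\begin{align}
&A\in H^2(0,T;L^2(G))\cap W^{1,\infty}(0,T;\XX),\quad
\curl A\in L^\infty(0,T;L^6(D)),\label{regA}\\
&\teta\in\cW\cap L^2(0,T;H^1(\Sigma))\cap L^\infty(Q),\label{regteta}\\
&z\in W^{1,\infty}(0,T;W^{1,\infty}(\Sigma)),\quad 0\le z<1,\label{regz}
\end{align}
such that \eqref{eqteta}--\eqref{bc} hold almost everywhere and, for almost
every $t$,
\begin{equation}\label{eqA}
(\sigma A_t,v)+(m\curl A,\curl v)=u(t)(J_0,v)\quad\text{for all }v\in\XX .
\end{equation}
\end{problem}

When two triples with data $(A_{0,i},\teta_{0,i},u_i)$, $i=1,2$, are compared,
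a bar denotes the difference, as in $\bar A=A_1-A_2$. We put
\[
\delta=\|\bar A_0\|_\XX+\|\bar A_t(0)\|_G+\|\bar\teta_0\|_2
+\|\bar u'J_0\|_{L^2(L^2)} .
\]

\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item[(a)] If \textup{(C1)--(C3)} hold, then Problem~\ref{problem} has a
solution. Its norms in \eqref{regA}--\eqref{regz} are bounded by a constant
$S$ depending only on the data.
\item[(b)] Problem~\ref{problem} has at most one solution. Two solutions with
data $(A_{0,i},\teta_{0,i},u_i)$ and norms at most $S$ satisfy, for all
$t\in[0,T]$,
\begin{equation}\label{stab}
\begin{split}
&\|\bar A(t)\|_2^2+\|\curl\bar A\|_{L^2(L^2)}^2
+\|\bar A_t(t)\|_G^2+\|\curl\bar A_t\|_{L^2(L^2)}^2\\
&+\|\bar\teta(t)\|_2^2+\|\bar\teta\|_{L^2(H^1)}^2
+\|\bar z(t)\|_\infty^2+\|\bar z_t\|_{L^2(L^6)}^2\le C(S)\,\delta^2 .
\end{split}
\end{equation}
\item[(c)] For two solutions as in \textup{(a)}, let
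$r_i=(z_{eq}(\teta_i)-z_i)/\tau(\teta_i)$ and $N=\{r_1r_2<0\}\subset Q$. Then,
for all $t\in[0,T]$ and with $C$ depending only on bounds for the data,
\begin{equation}\label{stabz}
\|\bar z(t)\|_{H^1}^2+\|\bar z_t\|_{L^2(H^1)}^2
\le C\Big(\delta^2+\int_N|\nabla r_2|^2\dd x\dd s\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
The theorem corrects \cite[Thm.~3.5]{HPR} in three places.
\begin{enumerate}
\item Conditions (C1)--(C3) are missing there. The first two are always
necessary for a solution to exist. The third is used only for \eqref{regz}
and (c), and it is necessary for some admissible rate laws
(Section~\ref{cx1}).
\item Estimate \eqref{stabz} is asserted there without the integral over $N$.
In that form it fails for each of the two terms on the left
(Section~\ref{cx2}). The integral vanishes if austenite grows at the same
points of $Q$ in both solutions. If the second solution is fixed, it tends to
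zero with $\delta$, because $N\subset\{0<|r_2|<|\bar r|\}$.
\item The norms over $G$ in \eqref{regA} and \eqref{stab} are taken over $D$
there. For $\sigma_0>0$ this is what we prove. For $\sigma_0=0$ both
assertions are false (Section~\ref{cx3}).
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first solve for $z$ and $A$ when the temperature is given. We then prove
the contraction estimate, which gives existence, uniqueness and \eqref{stab}.
The assertions about $\nabla z$ come last. Constants $C,c>0$ depend only on
the data, and on $K$ or $S$ where such a bound is assumed.

\subsection{The decoupled equations}

\step{The phase fraction.}
Let $\teta\in L^1(Q)$. For almost every $x$, \eqref{eqz} is an ordinary
differential equation whose right-hand side is Lipschitz on $\RR\times[0,1]$
and lies between $0$ and $(1-z)/\tau_*$. It therefore has a unique solution
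with
\begin{equation}\label{z1}
z(0)=0,\qquad 0\le z\le1-e^{-T/\tau_*},\qquad 0\le z_t\le1/\tau_* .
\end{equation}
For two temperature histories, Gronwall's lemma gives
\begin{equation}\label{z2}
|\bar z(t)|\le C\int_0^t|\bar\teta|\dd s,\qquad
|\bar z_t|\le C(|\bar\teta|+|\bar z|).
\end{equation}
If $\teta\in\cW$, we apply this to the histories at two points of $\Sigma$ and
use $W^{2,5/3}(\Sigma)\subset C^{0,1/5}(\overline\Sigma)$. Since also
$|z_{tt}|\le C(1+|\teta_t|)$, we obtain
\begin{equation}\label{z3}
\sup_t\|z(t)\|_{C^{0,1/5}(\overline\Sigma)}+\|z_{tt}\|_{L^{5/3}(Q)}\le K
\end{equation}
with $K=C(1+\|\teta\|_\cW)$.

\step{The vector potential.}
In the next three lemmas, $\sigma$ and $m$ are evaluated at a given $z$
satisfying \eqref{z1}. Thus $\sigma_t$ and $m_t$ vanish outside $\Sigma$ and
are bounded independently of $z$.

\begin{lemma}\label{energy}
Let $Y\in H^1(0,T;\XX)\cap H^2(0,T;L^2(G))$ satisfy
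\begin{equation}\label{diff}
((\sigma Y_t)_t,v)+((m\curl Y)_t,\curl v)=(j,v)+(k,\curl v)
\quad\text{for all }v\in\XX,
\end{equation}
where $j=0$ outside $G$. Then
\[
\|Y_t\|_{V_t}\le C\big(\|Y(0)\|_\XX+\|Y_t(0)\|_G
+\|j\|_{L^1_t(L^2)}+\|k\|_{L^2_t(L^2)}\big).
\]
\end{lemma}

\begin{proof}
Take $v=Y_t$ and put $y=(\sigma Y_t,Y_t)+\|Y\|_\XX^2$. Young's inequality gives
\[
y'+c\|Y_t\|_\XX^2\le C\big(y+\|j\|_2\,y^{1/2}+\|k\|_2^2\big).
\]
Apply Gronwall's lemma and absorb the factor $\sup_{[0,t]}y^{1/2}$.
\end{proof}

\begin{lemma}\label{elliptic}
Assume \eqref{z3} and fix a time. Let $j\in L^2(D)$, and let $k\in L^6(D)$
vanish outside $\Sigma$. If $w\in\XX$ satisfies $(m\curl w+k,\curl v)=(j,v)$
for all $v\in\XX$, then $\|\curl w\|_6\le C(\|j\|_2+\|k\|_6)$.
\end{lemma}

\begin{proof}
We may assume $\|j\|_2+\|k\|_6\le1$. The choice $v=w$ bounds $H=m\curl w+k$ in
$L^2$. Every $v\in C_c^\infty(D)$ is the $L^2$-orthogonal sum of an element of
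$\XX$ and an element of $\nabla H^1_0(D)$, so $\|\curl H\|_2\le\|j\|_2$. Write
$H=H_0+\nabla\varphi$ with $\dive H_0=0$, $n\cdot H_0=0$ and
$\int_D\varphi=0$. By (P1), $b=\mu(H_0-k)$ is bounded in $L^6$. The field
\[
\curl w=\mu\nabla\varphi+b
\]
has zero divergence and zero normal trace. It remains to bound $\nabla\varphi$
in $L^6$.

Choose $\chi_1,\chi_2\in C_c^\infty(D)$ with disjoint supports, equal to $1$
near $\overline\Sigma$ and $\overline\Omega$ respectively. In the air
$\varphi$ is harmonic, and $\partial_n\varphi=0$ on $\partial D$. So (P1)
bounds $\nabla((1-\chi_1-\chi_2)\varphi)$ in $L^6$. Moreover
\[
\dive(\mu\nabla(\chi_i\varphi))
=\dive(\mu\varphi\nabla\chi_i-\chi_ib)+\nabla\chi_i\cdot\curl w
\]
is bounded in $W^{-1,6}(D)$, since $H^1\subset L^6$ and $L^2\subset W^{-1,6}$.
The support of $\chi_i$ meets only one of $\Sigma$ and $\Omega$, so (P2) bounds
$\chi_i\varphi$ in $W^{1,6}$. The constant is uniform, because \eqref{z3}
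confines $\mu$ to a compact subset of $L^\infty(D)$ and inversion of operators
is continuous.
\end{proof}

\begin{lemma}\label{linear}
Assume \textup{(C1)}. Then \eqref{eqA} has exactly one solution
$A\in H^1(0,T;\XX)$ with $A(0)=A_0$. With $C$ independent of $z$,
\begin{equation}\label{A1}
\|A_t-E_0\|_{V_t}\le C\sqrt t\qquad(0<t\le T).
\end{equation}
If \eqref{z3} holds, then the norms in \eqref{regA} and
$\|\curl A_t\|_{L^2(L^6)}$ are bounded in terms of $K$ and the data.
\end{lemma}

\begin{proof}
Uniqueness follows from Gronwall's lemma after testing with the difference of
two solutions. For existence, take increasing finite-dimensional subspaces
$\XX_n\ni A_0,E_0$ with dense union in $\XX$, and solve the linear system
\[
((\sigma+\tfrac1n)A_n',v)+(m\curl A_n,\curl v)=(uJ_0+\tfrac1nE_0,v)
\quad(v\in\XX_n),\qquad A_n(0)=A_0 .
\]
Then $A_n\in H^2(0,T;\XX_n)$, and $A_n'(0)=E_0$ by (C1). The function
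$Y=A_n-A_0-tE_0$ has $Y(0)=Y_t(0)=0$. It solves \eqref{diff} on $\XX_n$, with
$\sigma+\frac1n$ in place of $\sigma$ and
\[
j=u'J_0-\sigma_tE_0,\qquad k=-(m\curl(A_0+tE_0))_t .
\]
The proof of Lemma~\ref{energy} gives \eqref{A1} for $A_n$, uniformly in $n$.
A weak limit in $H^1(0,T;\XX)$ is the required solution.

Now assume \eqref{z3}. Lemma~\ref{elliptic} with $j=uJ_0-\sigma A_t$ and $k=0$
bounds $\curl A$ in $L^\infty(L^6)$. For the other bounds we use difference
quotients on $(0,T-h)$. Write $\tilde A=A(\cdot+h)$ and
$W=\partial^hA=(\tilde A-A)/h$. Then
\begin{gather*}
(\sigma W_t,v)+(m\curl W+k,\curl v)=(j,v)\quad\text{for all }v\in\XX,\\
j=(\partial^hu)J_0-(\partial^h\sigma)\tilde A_t,\qquad
k=(\partial^hm)\curl\tilde A .
\end{gather*}
Uniformly in $h$, $j$ is bounded in $L^2(L^2)$, $k$ in $L^\infty(L^6)$, and $W$
in $L^2(\XX)$. The factor $\sqrt t$ in \eqref{A1} also bounds
$W(0)=\frac1h\int_0^hA_t\dd s$ in $\XX$. Put
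\[
M=\|W_t\|_{L^2(L^2(G))}+\|W\|_{L^\infty(\XX)}<\infty .
\]
Lemma~\ref{elliptic} gives $\|\curl W\|_{L^2(L^6)}\le C(1+M)$. Taking $v=W_t$
we find
\begin{align*}
&\int_0^t(\sigma W_t,W_t)\dd s+\Big[(\tfrac12m\curl W+k,\curl W)\Big]_0^t\\
&\quad=\int_0^t(j,W_t)\dd s
+\int_0^t(\tfrac12m_t\curl W+(\partial^hm)\curl\tilde A_t,\curl W)\dd s\\
&\qquad+\int_0^t((\partial^hm_t)\curl\tilde A,\curl W)\dd s .
\end{align*}
The terms containing $k$, the initial term and the first two integrals on the
right are at most $C(1+M)$ in absolute value. For the last integral we use
$|m_{tt}|\le C(1+|z_{tt}|)$ and $\frac35+\frac16+\frac7{30}=1$. H\"older's
inequality bounds it by
\begin{align*}
&\|m_{tt}\|_{L^{5/3}(Q)}\|\curl A\|_{L^\infty(L^6)}\|\curl W\|_{L^{5/2}(L^{30/7})}\\
&\qquad\le C\|\curl W\|_{L^\infty(L^2)}^{1/5}\|\curl W\|_{L^2(L^6)}^{4/5}
\le C(1+M).
\end{align*}
Hence $M^2\le C(1+M)$, so $M\le C$. Let $h\to0$.
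\end{proof}

\subsection{Existence, uniqueness and stability}\label{fix}

\step{The fixed point map.}
Assume (C1) and (C2). Given $F\in L^2(L^3(\Sigma))$, put $\teta=\teta^*+P*F$.
Let $z$ solve \eqref{eqz} with $z(0)=0$, let $A$ be given by
Lemma~\ref{linear}, and define
\[
\cT F=\sigma|A_t|^2-f(\teta,z)z_t\quad\text{in }Q .
\]
By \eqref{A1} and the inequality $\|v\|_{10/3}\le\|v\|_2^{2/5}\|v\|_6^{3/5}$ on
$\Sigma$, there is $R$ such that $\|\cT F\|_{L^{5/3}(Q)}\le R$ for
\emph{every} $F$. Consider the closed set
\[
\OO=\{F\in L^2(L^3(\Sigma)):\ \|F\|_{L^{5/3}(Q)}\le R\}.
\]
By \eqref{maxreg}, estimate \eqref{z3} holds with the same $K$ for all
$F\in\OO$. So Lemma~\ref{linear} bounds the norms in \eqref{regA} uniformly on
$\OO$. In particular $\cT F$ is bounded in $L^\infty(L^3)$, and $\cT$ maps
$\OO$ into itself.

\step{The main estimate.}
Consider two sources $F_1,F_2$ and the associated triples, possibly for
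different data $(A_{0,i},\teta_{0,i},u_i)$. All we use is that the norms of
$A_1,A_2$ in \eqref{regA} are at most $S$. Put
\[
\rho(t)=\delta+\int_0^t\|\bar F\|_3\dd s .
\]
We have $\bar\teta=P(\cdot)\bar\teta_0+P*\bar F$. By \eqref{smooth}, the norms
of $P(t)$ from $L^2$ to $L^\infty$, from $L^3$ to $L^\infty$ and from $L^2$ to
$L^3$ are at most $Ct^{-3/4}$, $Ct^{-1/2}$ and $Ct^{-1/4}$. Together with
\eqref{z2} this gives
\begin{equation}\label{d1}
\|\bar\teta\|_{L^1_t(L^\infty)}+\|\bar\teta\|_{L^2_t(L^3)}
+\|\bar z\|_{L^\infty_t(L^\infty)}+\|\bar z_t\|_{L^2_t(L^3)}\le C\rho(t).
\end{equation}
Next, $Y=\bar A$ solves \eqref{diff} with the coefficients belonging to $z_1$
and with
\[
j=\bar u'J_0-(\bar\sigma A_{2,t})_t,\qquad k=-(\bar m\curl A_2)_t .
\]
The differences $\bar\sigma,\bar m$ vanish outside $\Sigma$. Since
$\sigma_w,1/\mu_w\in C^{1,1}$, we have in $Q$
\[
|j|+|k|\le C|\bar z|\big(|A_{2,tt}|+|\curl A_{2,t}|\big)
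+C\big(|\bar z|+|\bar z_t|\big)\big(|A_{2,t}|+|\curl A_2|\big).
\]
The factors containing $A_2$ are bounded in $L^2(Q)$ and in $L^\infty(L^6)$,
respectively. By \eqref{d1}, $j$ and $k$ therefore have norm at most $C\rho(t)$
in $L^2_t(L^2)$, and Lemma~\ref{energy} yields
\begin{equation}\label{d2}
\|\bar A_t\|_{V_t}\le C\rho(t).
\end{equation}
Finally,
\[
|\cT F_1-\cT F_2|\le C\big((|A_{1,t}|+|A_{2,t}|)|\bar A_t|
+|\bar z||A_{2,t}|^2+|\bar\teta|+|\bar z|\big).
\]
Here $A_{i,t}$ is bounded in $L^\infty(L^6)$, and \eqref{d2} controls
$\bar A_t$ in $L^2_t(L^6)$. Hence
\begin{equation}\label{volterra}
\int_0^t\|\cT F_1-\cT F_2\|_3^2\dd s
\le C_0\delta^2+C_0\Big(\int_0^t\|\bar F\|_3\dd s\Big)^2 .
\end{equation}
Extend both integrands by zero beyond $T$, multiply by
$2\lambda e^{-2\lambda t}$ and integrate over $t>0$. Convolution with
$e^{-\lambda t}$ has norm at most $1/\lambda$ on $L^2(0,\infty)$. So the choice
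$\lambda=8C_0$ gives, for the equivalent norm
$\|F\|_*=\|e^{-\lambda t}F\|_{L^2(L^3)}$,
\begin{equation}\label{contraction}
\|\cT F_1-\cT F_2\|_*^2\le C_0\delta^2+\tfrac14\|F_1-F_2\|_*^2 .
\end{equation}

\step{Existence.}
For fixed data we have $\delta=0$, since $A_t(0)=E_0$ on $G$ by \eqref{A1}.
Thus $\cT$ is a contraction on $\OO$ and has a fixed point $F$. The associated
triple solves the equations and satisfies \eqref{regA} and \eqref{z1}. Since
$F$ is bounded in $L^\infty(L^3)$, the bounds in \eqref{regteta} follow from
\eqref{maxreg}, the energy inequality for the heat equation and
\eqref{smooth}. The rest of \eqref{regz} is proved in Section~\ref{gradient}.

\step{Stability and uniqueness.}
Conversely, take any solution of Problem~\ref{problem}, and let
$F\in L^\infty(L^3)$ be the right-hand side of \eqref{eqteta}. By Green's
formula $\teta$ is the variational solution of the heat equation with source
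$F$, that is, $\teta=\teta^*+P*F$. In particular (C2) holds. In \eqref{eqA},
let $t\to0$ along a sequence for which $A_t(t)$ converges weakly in $\XX$.
This gives (C1), with $E_0=A_t(0)$ on $G$. So $\cT$ is defined and $F=\cT F$.

For two solutions, \eqref{contraction} now gives
$\|\bar F\|_{L^2(L^3)}\le C\delta$, and hence $\rho(T)\le C\delta$. The terms
of \eqref{stab} containing $\bar A$ are bounded by \eqref{d2} and integration
in time. Those containing $\bar\teta$ are bounded by the energy inequality for
the heat equation, and those containing $\bar z$ by \eqref{d1} and \eqref{z2}.
Finally, the data determine $E_0$ on $G$, as one sees by testing (C1) with the
difference of two candidates. So equal data give $\delta=0$. This proves (b).

\subsection{The gradient of the phase fraction}\label{gradient}

\step{Proof of \eqref{regz}.}
We claim that, under (C1) and (C2) alone, the fixed point satisfies
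\begin{equation}\label{grad}
\|\nabla(\teta-\teta^*)\|_{L^\infty(Q)}\le C .
\end{equation}
Let $E=A_t|_\Sigma$. Since $\|F\|_6\le C(1+\|E\|_{12}^2)$, by \eqref{smooth} it
suffices to show that
\begin{equation}\label{hardy}
\sup_t\int_0^ts^{-3/4}\|E(t-s)\|_{12}^2\dd s\le C .
\end{equation}
We use the familiar dyadic proof of Hardy's inequality. As $\dive A_t=0$, the
interior Calder\'on--Zygmund estimate gives
$\|E\|_{W^{1,6}(\Sigma)}\le C(\|\curl A_t\|_6+\|A_t\|_6)$. Extend $E$ by
reflection and cut-off to a compactly supported function of $t\in\RR$. By
Lemma~\ref{linear}, $a=\|E_t\|_2+\|E\|_{W^{1,6}}$ is bounded in $L^2(\RR)$.
Fix $t$ and put $d(s)=\|E(t-s)-E(t-2s)\|_{12}$. The inequality
$\|v\|_{12}\le C\|v\|_2^{3/8}\|v\|_{W^{1,6}}^{5/8}$ gives
\[
s^{-3/8}d(s)\le C\Big(\int_1^2a(t-\xi s)\dd\xi+a(t-s)+a(t-2s)\Big),
\]
which is bounded in $L^2(0,\infty)$. By scaling, $s^{-3/8}d(2^ns)$ has norm at
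most $C2^{-n/8}$ in that space. Since $\|E(t-s)\|_{12}\le\sum_{n\ge0}d(2^ns)$,
we obtain \eqref{hardy}.

By (C3) and \eqref{grad}, $\teta$ is Lipschitz in $x$, uniformly in $t$.
Applying \eqref{z2} at two points of $\Sigma$ shows the same for $z$ and
$z_t$. This completes the proof of (a).

\step{Proof of (c).}
We have $\bar z_t=r_1^+-r_2^+$, and $\nabla r_i=0$ almost everywhere on
$\{r_i=0\}$. Since $\nabla\teta_2$ and $\nabla z_2$ are bounded, it follows
that
\[
|\nabla\bar z_t|\le|\nabla\bar r|+\mathbf 1_N|\nabla r_2|
\le C\big(|\nabla\bar z|+|\nabla\bar\teta|+|\bar z|+|\bar\teta|\big)
+\mathbf 1_N|\nabla r_2| .
\]
Gronwall's lemma and \eqref{stab} give \eqref{stabz}. \qed

\section{Counterexamples to the uncorrected statement}\label{counter}

We justify the three items of Remark~\ref{compare}. Throughout, $f$ is the
latent heat of \cite{HPR}, $\Sigma$ is the unit ball, and $D$ is a concentric
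ball of radius $R_0>1$.

\subsection{The compatibility conditions}\label{cx1}

We saw in Section~\ref{fix} that (C1) and (C2) hold whenever
Problem~\ref{problem} has a solution. Neither follows from the hypotheses of
\cite{HPR}. Take $u=0$, $\mu=1$, $\sigma=\mathbf 1_G$ and
$A_0=(R_0^2-|x|^2)\,e_3\times x$. Then (C1) reads
$(\mathbf 1_GE_0+10\,e_3\times x,v)=0$ for all $v\in\XX$. If $G=D$, this forces
$E_0=-10\,e_3\times x\notin\XX$. Otherwise it forces $e_3\times x$ to be
curl-free in the air, which is false. By the trace theorem, (C2) implies
$g\in L^{5/3}(W^{2/5,5/3}(\partial\Sigma))$, which fails for general bounded
$g$.

For (C3), take $z_{eq}=1$ and $\tau=2+\tanh$. Any solution has $\teta$ bounded,
$z_t\ge c>0$ and $\tau(\teta)=(1-z)/z_t$. So \eqref{regz} implies
$\nabla\teta\in L^\infty(Q)$, and \eqref{grad} then gives (C3). In particular
$\teta_0$ must be Lipschitz. This excludes
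$\teta_0=|x|^{1/2}\in W^{2,5/3}(\Sigma)$.

\subsection{The phase fraction is not Lipschitz stable in $H^1$}\label{cx2}

Let $T=2$, $A_0=0$ and $u=0$, so that $A=0$. The function
$\phi=\sin(\pi|x|/2)/|x|$ takes values in $[1,\pi/2]$ and satisfies
$-\Delta\phi=\frac{\pi^2}4\phi$ and $\partial_\nu\phi+\phi=0$. For
$0\le\varepsilon\le1$, choose the thermal data so that $\teta^*$ equals
\[
\psi^\varepsilon=2-6t-|x|^2+\varepsilon e^{-\pi^2t/4}\phi .
\]
Then $g$ does not depend on $\varepsilon$, and (C1)--(C3) hold uniformly.

Fix $\zeta\in C^2(\RR)$ with $\zeta=0$ on $(-\infty,0]$, $\zeta'>0$ on $(0,5)$
and $\zeta=\frac12$ on $[5,\infty)$. Choose $\beta$ strictly between the
extreme values of the nonconstant function $Z=\int_0^1\zeta(\psi^0)\dd t$. For
$0<\kappa<1$ put $\tau=1/\kappa$ and $z_{eq}=\zeta+\kappa\beta$. Let
$(\teta^\varepsilon,z^\varepsilon)$ be the solutions. We compare them with
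$(\teta^0,z^0)$, so that $\delta=\varepsilon\|\phi\|_2$.

As a function of $(\teta,z)$, the source $-fz_t$ has size and Lipschitz
constant $O(\kappa)$. Hence, in the supremum norm,
\[
\|\teta^\varepsilon-\psi^\varepsilon\|\le C\kappa,\qquad
\|\bar\teta-\bar\psi\|\le C\kappa\|\bar\teta\|,\qquad
\|z^0(1)-\kappa Z\|\le C\kappa^2 .
\]
So we can fix $\kappa$ such that, for all $\varepsilon$:
\begin{itemize}
\item $\bar\teta\ge c\varepsilon$ in $Q$;
\item $\frac14\le\teta^\varepsilon\le4$ and
$z^\varepsilon<\zeta(\teta^\varepsilon)$ for $t\le\frac1{12}$;
\item $\teta^\varepsilon<0$ for $t\ge1$;
\item the continuous function $y=\kappa\beta-z^0(1)$ changes sign in $\Sigma$.
\end{itemize}
We have $\bar z_t=\kappa\alpha(\zeta(\teta^\varepsilon)-\zeta(\teta^0)-\bar z)$
with $0\le\alpha(x,t)\le1$, and $\alpha=1$ for $t\le\frac1{12}$. The first two
properties thus give $\bar z(1)\ge c_1\varepsilon$ with $c_1>0$. The third
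gives
\[
z^\varepsilon(2)-z^\varepsilon(1)=(1-e^{-\kappa})(\kappa\beta-z^\varepsilon(1))^+,
\]
so that $\bar z(1)-\bar z(2)=(1-e^{-\kappa})\min\{y^+,\bar z(1)\}$. As
$\varepsilon\to0$, therefore,
\[
\min\Big\{\frac{\bar z(1)-\bar z(2)}{(1-e^{-\kappa})\varepsilon},\,c_1\Big\}
=\min\Big\{\frac{y^+}\varepsilon,\,c_1\Big\}\to c_1\mathbf 1_{\{y>0\}}
\quad\text{in }L^2(\Sigma).
\]
By the fourth property, the limit is not in $H^1(\Sigma)$. Hence
$\sup_t\|\bar z(t)\|_{H^1}$ is not $O(\delta)$. Since $\bar z(0)=0$, neither is
$\|\bar z_t\|_{L^2(H^1)}$.

\subsection{Insulating air}\label{cx3}

Let $G=\Omega\cup\Sigma$, $\sigma=\mathbf 1_G$ and $\mu=1$. Let $u$, $g$ and
$\teta_0$ vanish, and put $U=D\setminus\overline G$. For $\psi\in\XX$, define
$A_0$ by (C1) with $E_0=\psi$, and write $E[\psi]=A_t$. This is linear in
$\psi$, and Lemma~\ref{energy} gives
\begin{equation}\label{air}
\|A_0\|_\XX+\|E[\psi]\|_{V_T}\le C\|\psi\|_G .
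\end{equation}
If $\psi$ vanishes outside $\Sigma$, then $\Delta A_0=\psi$, so
$A_0\in H^3(D)$ as required in \cite{HPR}.

Fix $\psi\in\XX$ equal to $e_3\times x$ on $\Sigma$ and to $0$ on $\Omega$.
There is $c_2>0$ such that
\begin{equation}\label{lower}
\|E[\psi](t)\|_{L^2(U)}\ge c_2\quad\text{for almost all small }t .
\end{equation}
Otherwise a weak limit of $E[\psi](t)$ in $\XX$ as $t\to0$ would equal
$\mathbf 1_G\psi\notin H^1(D)$. Radial cut-offs of $\psi$ give
$\psi_\ell\in\XX\cap C_c^\infty(\Sigma)$ with
$\|\psi-\psi_\ell\|_G\le C\ell^{1/2}$ and $\|\psi_\ell\|_\XX\le C\ell^{-1/2}$.
The initial value $\psi_\ell$ satisfies (C1) with $E_0=\Delta\psi_\ell$.
Integrating \eqref{eqA} in time shows that the solution with this initial
value is $E[\psi_\ell]$. So $E[\psi_\ell]\in H^1(0,T;\XX)$, and it vanishes on
$U$ at $t=0$.

Suppose \eqref{stab} held with $L^2(D)$ in place of $L^2(G)$ on both sides.
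Applying it to small multiples of $\psi_\ell$ and $\psi_{\ell'}$, we would find
that $E[\psi_\ell]$ converges in $C([0,T];L^2(D))$ as $\ell\to0$. By
\eqref{air} the limit is $E[\psi]$, which contradicts \eqref{lower}.

Suppose next that $A_{tt}\in L^2(L^2(D))$ for every $E_0\in\XX$ vanishing
outside $\Sigma$. The closed graph theorem then gives
$\|E[\psi_\ell](t)\|_{L^2(U)}\le C(t/\ell)^{1/2}$. This is at most $c_2/2$ for
$t\le\eta\ell$, with some fixed $\eta>0$. By \eqref{air} and \eqref{lower},
there are times $t_\ell<\eta\ell$ such that $w_\ell=E[\psi-\psi_\ell](t_\ell)$
satisfies
\[
\|w_\ell\|_\XX\le C,\qquad\|w_\ell\|_G\le C\ell^{1/2},\qquad
\|w_\ell\|_{L^2(U)}\ge c_2/2 .
\]
A weak limit $w\in\XX$ vanishes on $G$, and $w\ne0$ by Rellich's theorem. But
by \eqref{eqA}, $A$ and hence $A_t$ are orthogonal in $\XX$ to all fields that
vanish on $G$. So $w$ is orthogonal to itself, a contradiction.

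\end{document}
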